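\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Weakly regular foliations on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cascini and Spicer asked whether a vector field on a normal variety has the same singular points as its Pfaff field. We show that this fails for some surface singularity resolved by one smooth curve of genus $g$ and self-intersection $-\ell$ if, and only if, $3\ell\leq 2g-3$.

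\medskip

\noindent {\bf Classification codes}: 14B05, 32S25, 32S65.
\end{abstract}

\maketitle

\section{Introduction}

A vector field $v$ on a normal complex variety $X$, with no zeros in codimension one, generates a foliation $\cF$ of rank one. When $X$ is singular, there are two natural ways to say where this foliation is singular. One may view $v$ as a derivation, and take the set $\sing(v)$ of common zeros of the functions $v(f)$. Or one may use the Pfaff field of $\cF$, and take the set $\sing(\cF)$ of common zeros of the functions $\theta(v)$, where $\theta$ runs over the local reflexive $1$-forms. The first definition describes the flow of $v$. The second makes sense in every rank, and the foliations with $\sing(\cF)=\emptyset$ are the weakly regular foliations of \cite{Dru21}.

Taking $\theta=df$ shows that $\sing(\cF)\subset\sing(v)$. The opposite inclusion is known when the singularities of $X$ are mild:

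\begin{thm}[{\cite[Proposition 2.32]{CS20}; see \cite[\S 2.3]{CS26}}]
If $X$ is klt, then $\sing(\cF)=\sing(v)$.
\end{thm}

In their survey \cite[\S 2.3]{CS26}, Cascini and Spicer ask whether the two sets coincide on every normal variety, and they note that this is open even for surfaces. For a surface, the question is whether the tangent sheaf can have a free direct summand at a singular point.

This is related to the Lipman--Zariski conjecture \cite{Lip65}, which predicts that a variety with locally free tangent sheaf is smooth. Following Steenbrink and van Straten, several cases of that conjecture were proved by extending $1$-forms to a resolution:

\begin{thm}[{\cite{SvS85}, \cite{Fle88}, \cite{Dru14} and \cite{GK14}}]
Let $X$ be a normal variety with $T_X$ locally free. If $X$ is smooth in codimension two, or log canonical, then $X$ is smooth.
\end{thm}

A counterexample to the Lipman--Zariski conjecture would also answer the question of Cascini and Spicer negatively. We recall that one was announced by OpenAI in 2026, although we have not been able to consult it. We do not use it, and we claim no priority over it for the bare negative answer.

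Our purpose is to find exactly where the failure begins, for the singularities that have the topology of a cone. Say that a singular point of a normal surface has \emph{type} $(g,\ell)$ if it has a resolution whose exceptional set is one smooth curve, of genus $g$ and self-intersection $-\ell$.

\begin{thm}[Theorems \ref{bound} and \ref{existence}]\label{main}
For integers $g\geq 0$ and $\ell\geq 1$, the following are equivalent:
\begin{itemize}
\item There are a normal algebraic surface $X$, a singular point $o\in X$ of type $(g,\ell)$, and a vector field $v$ on $X$ generating a foliation $\cF$, such that $o\in\sing(v)$ and $o\notin\sing(\cF)$;
\item $3\ell\leq 2g-3$.
\end{itemize}
\end{thm}

The first example thus has a plane quartic of self-intersection $-1$ as its exceptional curve. When $\ell$ does not divide $2g-2$, a point of type $(g,\ell)$ is not Gorenstein, so its tangent sheaf cannot be free. In particular, Theorem \ref{main} is not a statement about counterexamples to the Lipman--Zariski conjecture. In dimension at least three, we also get examples where $\cF$ is log canonical (Corollary \ref{higher}).

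The main idea is to construct the $1$-form first, and to look for the vector field afterwards. On the resolution, the $1$-form defines a foliation with finitely many singular points on the exceptional curve. The vanishing theorem of Bott \cite{BB72} shows that there must be at least one such point, and this leads to the inequality. Conversely, we build the resolution by gluing linear singular points into the total space of a line bundle, in the spirit of Lins Neto \cite{LN87}. For a suitable curve, all the obstructions to the existence of the vector field can be removed except one. The last one is a residue, and it vanishes for the right choice of eigenvalues. We do not treat singularities with a reducible exceptional curve.

All varieties are defined over $\mathbb{C}$.

\section{General background}

We first fix the terminology and translate the problem into one about a resolution. We then collect the facts about surfaces and curves that the proofs use. We write $\Omega_X^{[1]}=(\Omega^1_X)^{**}=T_X^*$.

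\begin{defi}[{\cite[\S 2.1 and \S 2.3]{CS26}}]
Let $v$ be a vector field on a normal variety $X$, with no zeros in codimension one, and let $\cF$ be the foliation with $T_{\cF}=\cO_X\cdot v$. We set
$$\sing(v)=\{o\in X : v(\cO_{X,o})\subset\mathfrak{m}_o\}.$$
We let $\sing(\cF)$ be the set of points where the map $\Omega^{[1]}_X\to\cO_X$, $\theta\mapsto\theta(v)$, is not surjective.
\end{defi}

\begin{rmk}\label{translate}
Let $o$ be a singular point of a normal surface $X$. Every derivation preserves the ideal of the singular locus \cite{Sei67}, so $o\in\sing(v)$ for every $v$. Moreover, if $\theta(v)=1$, then $\cO_X\cdot v$ is a direct summand of $T_X$, hence saturated. Therefore the two notions differ at $o$, for some vector field, if and only if
\begin{equation}\tag{$*$}\label{star}
\text{there are germs } v\in T_{X,o} \text{ and } \theta\in\Omega^{[1]}_{X,o} \text{ with } \theta(v)=1.
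\end{equation}
\end{rmk}

\begin{rmk}\label{algebraic}
The ideal generated by all the functions $\theta(v)$ commutes with completion. So \eqref{star} only depends on the complete local ring of $X$ at $o$, in both the algebraic and the analytic category. By \cite[Theorem 3.8]{Art69}, the complete local ring of an isolated normal singularity is that of a point of an algebraic variety. We may therefore work with analytic germs.
\end{rmk}

The next statement combines Grauert's contraction criterion with his theorem on formal functions.

\begin{thm}[{\cite{Gra62}; see \cite[I.8 and III.2]{BHPV04}}]\label{grauert}
Let $C$ be a smooth compact curve with $C^2<0$ in a smooth complex surface $S$. Then $C$ can be contracted to a normal point. If $\mathcal{L}$ is a line bundle on $S$ with $H^1(C,\mathcal{L}(-jC)_{|C})=0$ for all $j\geq 0$, then every class in $H^1(S,\mathcal{L})$ vanishes on a neighborhood of $C$.
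\end{thm}

\begin{rmk}\label{connection}
A line bundle on a compact curve that has a holomorphic connection has degree zero. In particular, a smooth compact curve $C\subset S$ which is a leaf of a foliation without singular points on $C$ satisfies $C^2=0$. This is the simplest case of the Camacho--Sad formula \cite[Chapter 3]{Bru15}.
\end{rmk}

The exceptional curves in our examples will be small deformations of the following ones.

\begin{thm}[{\cite{Bul13}}]\label{bullock}
For every $g\geq 3$ there are a smooth compact curve $C_0$ of genus $g$ and a point $p\in C_0$ such that $K_{C_0}\sim(2g-2)p$ and $h^0((g-1)p)=1$.
\end{thm}

For $g\geq 4$, Bullock proves that a general subcanonical point of the odd component has the gap sequence $\{1,\dots,g-1,2g-1\}$. For $g=3$, take a hyperflex of a smooth plane quartic.

\begin{lem}\label{curve}
Suppose that $3\ell\leq 2g-3$, and write $2g-2=k\ell+r$ with $1\leq r\leq\ell$. Then $k\geq 3$, and there is a smooth compact curve $C$ of genus $g$ with a holomorphic $1$-form $\alpha$ such that
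$$\divi(\alpha)=kD+Q,\qquad h^0(D+Q)=h^0(2Q)=1,$$
where $D$ is effective of degree $\ell$, and $Q$ is reduced of degree $r$ and disjoint from $D$.
\end{lem}

\begin{proof}
We have $k=\lfloor(2g-3)/\ell\rfloor\geq 3$. It follows that
$$2r\leq \ell+r\leq\tfrac12(k\ell+r)=g-1.$$
We break up a zero, as in \cite{KZ03}. Take $(C_0,p)$ as in Theorem \ref{bullock}, and a holomorphic form equal to $u^{2g-2}du$ in a coordinate $u$ at $p$. For small $\lambda\in\mathbb{C}$, remove a disc around $p$ and glue in a disc with coordinate $z$ along an annulus, by
$$u=z\Bigl(1-\frac{2g-1}{k\ell+1}\,\lambda z^{-r}\Bigr)^{1/(2g-1)}.$$
This gives a holomorphic family of curves $C_\lambda$ deforming $C_0$. Since $u^{2g-2}du=z^{k\ell}(z^r-\lambda)dz$, the form extends to $C_\lambda$. Its divisor is $kD+Q$, where $D=\ell\cdot\{z=0\}$ and $Q=\{z^r=\lambda\}$. For $\lambda=0$, the divisors $D+Q$ and $2Q$ are at most $(g-1)p$. By semicontinuity, any small $\lambda\neq 0$ works.
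\end{proof}

\begin{rmk}\label{jets}
By Riemann--Roch, an effective divisor $Z$ on $C$ has $h^0(Z)=1$ if and only if $H^0(K_C)\to H^0({K_C}_{|Z})$ is surjective. So, in Lemma \ref{curve}, a holomorphic $1$-form can be prescribed arbitrarily along $D+Q$, or along $2Q$.
\end{rmk}

\section{Statement and proof of results}

We begin with the inequality. Let $(X,o)$ be a singular point of type $(g,\ell)$ satisfying \eqref{star}, and let $S\to X$ be the resolution with exceptional curve $C$. Since $o$ is singular, $(g,\ell)\neq(0,1)$. Let $L=\cO_S(-C)_{|C}$, a line bundle of degree $\ell$.

Both $v$ and $\theta$ are meromorphic on $S$, and they have no zeros or poles outside $C$. Let $m\in\mathbb{Z}$ be the order of vanishing of $v$ along $C$, and let $k\in\mathbb{Z}$ be the order of the pole of $\theta$. We obtain sections
$$\bar v\in H^0(S,T_S(-mC)),\qquad \bar\theta\in H^0(S,\Omega^1_S(kC)),$$
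each with finitely many zeros, all on $C$. Their contraction is the canonical section of $\cO_S((k-m)C)$. Hence
\begin{equation}\label{km}
k\geq m,\quad\text{and}\quad k>m \text{ if } \bar v \text{ or } \bar\theta \text{ has a zero.}
\end{equation}

The following lemma is a local form of the Baum--Bott formula \cite{BB72}. We include the proof, since $S$ is not compact.

\begin{lem}\label{bott}
If $k\geq 1$, then $\bar\theta$ has a zero, $k>m$, and $k\ell\leq 2g-3$.
\end{lem}

\begin{proof}
Suppose that $\bar\theta$ has no zero. Near a point of $C=\{t=0\}$, write $\theta=\theta_0/t^k$. As $\theta_0$ does not vanish, $d\theta_0=\theta_0\wedge\beta_0$ for a holomorphic form $\beta_0$, and so $d\theta=\theta\wedge(\beta_0+k\,dt/t)$. On $S\setminus C$, we have $d\theta=\theta\wedge\gamma$ for the holomorphic form $\gamma=\iota_v d\theta$.

A partition of unity gives a smooth $1$-form $\beta$ on $S\setminus C$ with three properties: $d\theta=\theta\wedge\beta$; the local forms $\beta-k\,dt/t$ are smooth across $C$; and $\beta=\gamma$ outside a compact set.

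Differentiating, we get $\theta\wedge d\beta=0$. Thus $d\beta$ is divisible by $\theta$, and $d\beta\wedge d\beta=0$. So $\beta\wedge d\beta$ is closed on $S\setminus C$. It vanishes outside a compact set, because there it is a holomorphic $3$-form on a surface. By Stokes' theorem, its integral over the boundary of a thin tube around $C$ is zero. As the tube shrinks, this integral tends to $\pm 2\pi i k\int_C d\beta$. The forms $\beta-k\,dt/t$ define a smooth connection on $\cO_S(\pm kC)$ with curvature $d\beta$, so $\int_Cd\beta=\pm 2\pi ik\ell$. Hence $k^2\ell=0$, a contradiction.

Therefore $\bar\theta$ vanishes at some point of $C$, and $k>m$ by \eqref{km}. Consider the exact sequence
$$0\to L^{1-k}\to\Omega^1_S(kC)_{|C}\to K_C\otimes L^{-k}\to 0.$$
The section $\bar\theta_{|C}$ is nonzero and has a zero. It cannot come from $L^{1-k}$, whose degree is at most $0$. Its image in $K_C\otimes L^{-k}$ is then a nonzero section with a zero, so $2g-2-k\ell\geq 1$.
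\end{proof}

\begin{thm}\label{bound}
If a singular point of type $(g,\ell)$ satisfies \eqref{star}, then $3\ell\leq 2g-3$.
\end{thm}

\begin{proof}
By \eqref{km} and Lemma \ref{bott}, it is enough to show that $m\geq 2$. Indeed, we then have $k\geq 3$ and $k\ell\leq 2g-3$. Let $\nu\in H^0(C,L^{m-1})$ be the normal component of $\bar v_{|C}$.

Suppose that $\nu=0$. Then $C$ is invariant, and $\bar v_{|C}$ is a nonzero section of $T_C\otimes L^m$. It has a zero by Remark \ref{connection}. Thus $m\ell\geq 2g-1$, and $k>m$ by \eqref{km}. Since $(g,\ell)\neq(0,1)$, we get $m\geq 0$, and so $k\geq 1$. Now Lemma \ref{bott} gives $m\ell<k\ell\leq 2g-3$, which is absurd. Hence $\nu\neq 0$ and $m\geq 1$.

Suppose that $m=1$. Then $\nu$ is a nonzero constant, and we may rescale so that $\nu=1$. Near each point of $C$ there are coordinates $(\zeta,t)$ with $C=\{t=0\}$ and $v=e(\zeta,t)\,t\partial_t$, where $e(\zeta,0)=1$. After replacing $t$ by $t\exp\int_0^t(e^{-1}-1)\,dt/t$, we have $v=t\partial_t$. Two such charts are related by $\zeta'=\varphi(\zeta)$ and $t'=\psi(\zeta)t$. In each of them,
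$$\theta=\frac{dt}{t}+\sum_j B_j(\zeta)\,t^j\,d\zeta,$$
and comparing the two charts gives $B_0\,d\zeta=B_0'\,d\zeta'+d\log\psi$. So the forms $B_0\,d\zeta$ define a holomorphic connection on the normal bundle of $C$. This contradicts Remark \ref{connection}.
\end{proof}

We turn to the construction. From now on, we assume that $3\ell\leq 2g-3$, and $k$ and $r$ are the integers of Lemma \ref{curve}. Fix real numbers $a$ and $b$ with
$$a+b=1,\qquad \frac{1}{ab}=P:=4+\frac{k^2\ell}{r},$$
and let $\delta=b-a$. Then
\begin{equation}\label{constants}
P(1-\delta^2)=4\qquad\text{and}\qquad \frac{P\delta^2}{k^2}=\frac{\ell}{r}.
\end{equation}

We first describe the local model at a point of $Q$. It depends on a parameter $\varepsilon\in\mathbb{C}$. On $\mathbb{C}^2$, with coordinates $(x,y)$, put $t=y-x$. In a neighborhood of the line $\{t=0\}$, set
$$\theta_\varepsilon=\frac{ay\,dx+bx\,dy}{t^k(1+\varepsilon t)^k},\qquad
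w=\frac1a\partial_x-\frac1b\partial_y,\qquad
v_\varepsilon=t^{k-1}(1+\varepsilon t)^k\,w .$$
Then $\theta_\varepsilon(v_\varepsilon)=1$. The kernel of $\theta_\varepsilon$ is generated by $\xi=ay\partial_y-bx\partial_x$.

Near the punctured line $\{t=0,\ x\neq 0\}$, let $u=\log(y/x)$ be the branch that vanishes on the line, and define
$$\zeta=xe^{bu},\qquad \tau_0=te^{\delta u/k},\qquad \tau=(1+\varepsilon t)\tau_0 .$$
Since $\zeta=x+O(t)$ and $\tau=t+O(t^2)$, the pair $(\zeta,\tau)$ is a system of coordinates there. We have $ay\,dx+bx\,dy=xy\,d\log\zeta$ and $xy=\zeta^2e^{-\delta u}$, and therefore
\begin{equation}\label{normalform}
\theta_\varepsilon=\frac{\zeta\,d\zeta}{\tau^k}.
\end{equation}

To a vector field $\eta$ we attach the following Laurent series in $\tau$, whose coefficients are $1$-forms in $\zeta$:
$$A(\eta)=\tau^{-k}\,\eta(\log\tau)\,\zeta\,d\zeta .$$
It depends linearly on $\eta$. If $\theta_\varepsilon(\eta)=1$, then $A(\eta)$ is the unique such series for which $d\tau/\tau-A(\eta)$ annihilates $\eta$. If $\theta_\varepsilon(\eta)=0$ and $A(\eta)=B\,\zeta\,d\zeta$, then $\eta=B\,\tau^{k+1}\partial_\tau$.

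\begin{lem}\label{local}
With the notation above, the following hold.
\begin{enumerate}
\item There are a constant $c$, independent of $\varepsilon$, and a polynomial $R_\varepsilon$ such that
$$A(v_\varepsilon)=-\frac{P\zeta\,d\zeta}{\tau^2}+\frac{(c-3P\varepsilon\zeta)\,d\zeta}{\tau}+\Bigl(-\frac{\ell}{r\zeta}+R_\varepsilon(\zeta)\Bigr)d\zeta+O(\tau).$$
\item Let $j\geq -1$, and let $f$ be holomorphic on a disc around $0$. Then there is a holomorphic function $f_1$ on that disc such that
$$A\bigl(f(x)\,t^{k+j+1}\xi\bigr)=\zeta^2f(\zeta)\,\tau^j\,d\zeta+f_1(\zeta)\,\tau^{j+1}\,d\zeta+O(\tau^{j+2}).$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $t=2\zeta e^{-\delta u/2}\sinh(u/2)$. Put $\kappa=\delta/k-\delta/2$ and
$$\sigma=\frac{\tau_0}{\zeta}=2e^{\kappa u}\sinh(u/2)=u+O(u^2).$$
Then $u$ is a power series in $\sigma$. It follows that $\tau_0/\tau$, $t/\tau$ and $x/\zeta$ are power series, with constant term $1$, in the two variables $\tau/\zeta$ and $\tau$.

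Let us prove (1). Direct differentiation gives
$$w(\log\zeta)=\frac{t}{xy},\qquad w(u)=-\frac{P(ax+by)}{xy},\qquad w(t)=-P .$$
Also, $(ax+by)/t=\frac12\coth\frac u2+\frac\delta2$ and $d\log\sigma/du=\frac12\coth\frac u2+\kappa$. Hence
\begin{align*}
\Phi&:=\frac{w(\log\tau_0)}{w(\log\zeta)}=1-P\Bigl(\frac12\coth\frac u2+\kappa\Bigr)\Bigl(\frac12\coth\frac u2+\frac\delta2\Bigr),\\
\Psi&:=\frac{w(\log t)}{w(\log\zeta)}=-\frac{P}{4\sinh^2(u/2)} .
\end{align*}
Both are Laurent series in $\sigma$ with leading term $-P\sigma^{-2}$. Write $\Phi=\sum_{j\geq-2}\Phi_j\sigma^j$. From $\frac12\coth\frac u2=\frac1u+\frac u{12}+O(u^3)$ and \eqref{constants}, we obtain
$$\Phi_0=\Res_{u=0}\Phi\,d\log\sigma=1-P\Bigl(\kappa^2+\kappa\delta+\frac14\Bigr)
=1-P\Bigl(\frac{1-\delta^2}{4}+\frac{\delta^2}{k^2}\Bigr)=-\frac{\ell}{r}.$$

Since $\theta_\varepsilon(v_\varepsilon)=1$ and $v_\varepsilon$ is proportional to $w$, there are constants $c_{ij}$ with
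$$A(v_\varepsilon)=\Bigl(\Phi+\frac{\varepsilon t}{1+\varepsilon t}\Psi\Bigr)\frac{d\zeta}{\zeta}
=\frac{\zeta\,d\zeta}{\tau^2}\sum_{i,j\geq0}c_{ij}\Bigl(\frac{\tau}{\zeta}\Bigr)^i\tau^j .$$
Substituting $\sigma=(\tau/\zeta)(1+\varepsilon t)^{-1}$, we find $c_{i0}=\Phi_{i-2}$. We also find $c_{01}=-3P\varepsilon$, where $-2P\varepsilon$ comes from $\Phi$ and $-P\varepsilon$ comes from the term with $\Psi$. The coefficients of $\tau^{-2}$, $\tau^{-1}$ and $\tau^0$ in $A(v_\varepsilon)$ are
$$c_{00}\,\zeta\,d\zeta,\qquad (c_{10}+c_{01}\zeta)\,d\zeta,\qquad (c_{20}\zeta^{-1}+c_{11}+c_{02}\zeta)\,d\zeta .$$
This proves (1), with $c=\Phi_{-1}$.

For (2), note that $\xi(\zeta)=0$, $\xi(u)=1$ and $\xi(t)=ay+bx$. Thus
$$\xi(\log\tau)=\frac12\coth\frac u2+\kappa+\frac{\varepsilon(ay+bx)}{1+\varepsilon t},$$
which is $\zeta/\tau$ times a power series in $\tau/\zeta$ and $\tau$ with constant term $1$. So
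$$A\bigl(f(x)\,t^{k+j+1}\xi\bigr)=f(x)\,G\,\zeta^2\tau^j\,d\zeta,$$
where $G$ is another such power series. Finally, $f(x)=f(\zeta)-bf'(\zeta)\tau+O(\tau^2)$, and (2) follows.
\end{proof}

We can now glue the local models to the curve of Lemma \ref{curve}.

\begin{thm}\label{existence}
If $3\ell\leq 2g-3$, then some singular point of type $(g,\ell)$ satisfies \eqref{star}.
\end{thm}

\begin{proof}
We construct a surface $S\supset C$ with a meromorphic $1$-form $\theta$, and we solve $\theta(v)=1$ on each chart. We arrange that the local solutions agree to a high enough order along $C$ for Theorem \ref{grauert} to apply.

Let $C$, $\alpha$, $D$ and $Q=q_1+\dots+q_r$ be as in Lemma \ref{curve}. At each $q_i$, choose a coordinate $\zeta$ with $\alpha=\zeta\,d\zeta$. Choose $\rho>0$ so that the discs $\Delta_i=\{|\zeta|<2\rho\}$ are disjoint from each other and from $D$. Let $C^\circ\subset C$ be the complement of the closed discs $\{|\zeta|\leq\rho\}$.

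\emph{The parameters.} Put $A_{-2}=-P\alpha$. By Remark \ref{jets}, there is a holomorphic $1$-form $A_{-1}$ on $C$ which vanishes along the divisor $D$ and has the value $c\,d\zeta$ at each $q_i$. Define $\varepsilon_i\in\mathbb{C}$ by requiring that, on $\Delta_i$,
\begin{equation}\label{epsilon}
A_{-1}=\bigl(c-3P\varepsilon_i\zeta+O(\zeta^2)\bigr)d\zeta .
\end{equation}

\emph{The surface.} Let $E$ be the total space of $\cO_C(-D)$, and let $\tau$ be the function on $E$ given by the inclusion $\cO_C(-D)\subset\cO_C$. Let $S_0\subset E_{|C^\circ}$ be a neighborhood of the zero section. For $1\leq i\leq r$, let $S_i$ be a neighborhood of the disc $\{t=0,\ |x|<2\rho\}$ in the local model with parameter $\varepsilon_i$.

Both $S_0$ and $S_i$ have coordinates $(\zeta,\tau)$ near the annulus $\{\rho<|\zeta|<2\rho,\ \tau=0\}$, and we glue them by identifying these coordinates. After shrinking, this gives a smooth surface $S$ containing $C$. Since $\tau=t+O(t^2)$ on the overlaps, the normal bundle of $C$ in $S$ is $\cO_C(-D)$, and $C^2=-\ell$. By \eqref{normalform}, the form $\alpha/\tau^k$ on $S_0$ and the forms $\theta_{\varepsilon_i}$ on $S_i$ glue to a meromorphic $1$-form $\theta$ on $S$.

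Let $p\in C^\circ$ have multiplicity $n\geq0$ in $D$. Take a coordinate $z$ on $C$ centered at $p$. Then $\tau=z^nt$ for a fiber coordinate $t$ on $E$, and $\alpha=z^{kn}e(z)\,dz$ with $e(0)\neq0$. Hence $\theta=e(z)\,dz/t^k$ near $p$. In particular, $\theta$ is holomorphic on $S\setminus C$.

\emph{The local solutions.} Let $1\leq i\leq r$. By \eqref{epsilon} and Lemma \ref{local}, we can add to $v_{\varepsilon_i}$ a vector field of the form $f(x)t^k\xi$, so that the sum $v_i'$ satisfies
$$A(v_i')=A_{-2}\tau^{-2}+A_{-1}\tau^{-1}+B_i+O(\tau).$$
Here $B_i$ is a meromorphic $1$-form on $\Delta_i$. Its only pole is a simple pole at $q_i$, with residue $-\ell/r$.

These $r$ residues add up to $-\deg D$. So there is a $1$-form $A_0$ on $C$, with simple poles along the support of $D+Q$ and no other poles, whose residue is $-\ell/r$ at each $q_i$ and $n$ at each point of multiplicity $n$ in $D$. By Remark \ref{jets}, we can add a holomorphic form to $A_0$ so that $A_0-B_i=O(\zeta^2)\,d\zeta$ for all $i$. Set
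$$A=A_{-2}\tau^{-2}+A_{-1}\tau^{-1}+A_0 .$$
By Lemma \ref{local}(2) with $j=0$, we can add to $v_i'$ a vector field of the form $f(x)t^{k+1}\xi$, and obtain a holomorphic vector field $v_i$ on $S_i$ with
$$\theta(v_i)=1,\qquad A(v_i)=A+O(\tau).$$

On $S_0$, define $v_0$ by the equations $\theta(v_0)=1$ and $(d\tau/\tau-A)(v_0)=0$. In the coordinates $(z,t)$ above, write
$$\frac{d\tau}{\tau}-A=\frac{dt}{t}-B(z,t)\,dz .$$
The forms $A_{-2}/z^{2n}$, $A_{-1}/z^n$ and $A_0-n\,dz/z$ are holomorphic at $p$, so $t^2B$ is holomorphic. Hence $v_0=e^{-1}t^k(\partial_z+B\,t\partial_t)$ is holomorphic on $S_0$. On each overlap, $A(v_0)=A$.

\emph{The global solution.} Let $\cT\subset T_S$ be the sheaf of vector fields that are annihilated by $\theta$ and vanish to order at least $k+2$ along $C$. On $S_0\cap S_i$ we have $\theta(v_0-v_i)=0$ and $A(v_0-v_i)=O(\tau)$. So the differences $v_0-v_i$ form a \v{C}ech cocycle with values in $\cT$.

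The sheaf $\cT$ is a line bundle, generated by $t^{k+2}\partial_t$ in the charts of $S_0$ and by $t^{k+2}\xi$ on $S_i$. Along $C$, the normal component of $\partial_t$ does not vanish, and that of $\xi$ has a simple zero at $q_i$. Since $K_C\sim kD+Q$, we get
$$\cT(-jC)_{|C}\cong\cO_C\bigl((k+j+1)D-Q\bigr)\cong K_C\bigl((j+1)D-2Q\bigr)$$
for all $j\geq 0$. By Serre duality, the first cohomology group of this line bundle is dual to $H^0(2Q-(j+1)D)$. That space is zero, because $H^0(2Q)$ consists of the constants and $D$ is a nonzero effective divisor disjoint from $Q$.

By Theorem \ref{grauert}, after shrinking $S$ there are sections $\eta_i\in\cT(S_i)$, for $0\leq i\leq r$, with $v_0-v_i=\eta_0-\eta_i$. The vector fields $v_i-\eta_i$ glue to a holomorphic vector field $v$ on $S$ with $\theta(v)=1$.

Contract $C$ to a normal point $o\in X$. This point is singular, since $g>0$. As $T_X$ and $\Omega^{[1]}_X$ are reflexive, $v$ and $\theta$ extend over $o$, and so \eqref{star} holds.
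\end{proof}

Theorem \ref{main} follows from Theorems \ref{bound} and \ref{existence}, by Remarks \ref{translate} and \ref{algebraic}.

\begin{rmk}
For $(g,\ell)=(3,1)$, the data are explicit. Let $C$ be a smooth plane quartic with an ordinary flex $p$, whose tangent line meets $C$ again at $q$. Then one can take $D=p$, $Q=q$ and $k=3$, and $a,b$ are the roots of $13z^2-13z+1$.
\end{rmk}

Finally, in higher dimension the two notions can differ even if the foliation has mild singularities. We use the criterion of McQuillan and Panazzolo: at a point of $\sing(v)$, the foliation generated by $v$ is log canonical if and only if the linear part of $v$ is not nilpotent. See \cite[Fact I.ii.4]{MP13}, and \cite[\S 3.2]{CS26} for the statement on normal varieties.

\begin{cor}\label{higher}
For every $n\geq 3$, there is a normal variety $Y$ of dimension $n$ with a vector field $v'$ which generates a log canonical foliation $\cF'$, such that $\sing(\cF')=\emptyset$ and $\sing(v')$ is a point.
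\end{cor}

\begin{proof}
Take $X$, $o$, $v$ and $\theta$ as in Theorem \ref{main}. Shrink $X$ so that $o$ is its only singular point and $\theta(v)=1$ on $X$. Let $Y=X\times\mathbb{A}^{n-2}$ and $v'=v+\sum_i s_i\partial_{s_i}$, where the $s_i$ are the coordinates of $\mathbb{A}^{n-2}$. The pullback of $\theta$ is reflexive and takes the value $1$ on $v'$, so $\sing(\cF')=\emptyset$. The set $\sing(v')$ is the point $(o,0)$. The linear part of $v'$ at this point has the eigenvalue $1$, so $\cF'$ is log canonical there.

At any other point $v'$ does not vanish. There, $Y$ is locally analytically a product with a disc, and $v'$ is the derivative along the disc. Such a foliation is log canonical as well.
\end{proof}

\end{document}
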